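\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\sm}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\wh}{\widehat}
\newcommand{\di}{\operatorname{dist}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\mathrm{id}}

\title{Minimal Actions, Homeomorphic Simplices of Measures\\ and Approximate Conjugacy}
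\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two minimal homeomorphisms, or two free minimal actions of a countable amenable group, on an infinite compact metric space. We prove that the simplex of invariant measures is a complete invariant for uniform approximate conjugacy in measure, with no condition on dimension, mean dimension or $K$-theory. We also treat non-free actions. For free actions on a closed connected manifold of dimension at least two, the conjugating maps can be homeomorphisms which are isotopic to the identity, induce a prescribed affine homeomorphism of the simplices exactly, and are orbit equivalences off a universally null set. The main tool is an Oxtoby--Ulam theorem for a whole simplex of measures.
\end{abstract}

\section{Introduction}

Suppose that $\af$ and $\bt$ are minimal homeomorphisms of an infinite compact metric space $X$, and write $T_\af$ and $T_\bt$ for their simplices of invariant probability measures. A conjugacy induces an affine homeomorphism $r:T_\bt\to T_\af$, and one may ask how much of a conjugacy can be recovered from $r$ alone. H.~Lin (\cite{L1}, Theorem 5.6) showed that if such an $r$ exists, then $\af$ and $\bt$ are approximately conjugate uniformly in measure. He assumed that $X$ has finite covering dimension and that the $K_0$-group of each crossed product has dense range in the continuous affine functions on the traces. His conjugating maps are Borel isomorphisms. They are continuous on open sets which become dense in the limit, and they recover $r$ through finitely supported approximations of the invariant measures (see \ref{DLin}). On the Cantor set he obtained homeomorphisms.

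For a single measure, approximate conjugacy of actions of amenable groups is understood through the work of Ornstein and Weiss (\cite{OW}) and of Elek (\cite{El}, see also \cite{Gi}). For a whole simplex, the strongest results that we know are due to Elliott and Niu (\cite{EN1}, \cite{EN2}). For free minimal actions of amenable groups with the small boundary property, they realize every $r$ by an orbit equivalence between universally conull Borel sets, which is approximately continuous uniformly over the simplex. The small boundary property excludes all systems of positive mean dimension (\cite{LW}).

We prove two theorems. The first, Theorem \ref{MT1}, removes both of Lin's hypotheses and does not need the small boundary property. For free minimal actions of a countable amenable group $\Gamma$ on any $X$, and for any $r$, it gives maps $\gm_n$ with all the properties required in \cite{L1}. In addition, each $\gm_n$ is a homeomorphism between dense open sets, and
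$$
\sup_{\mu\in T_\bt}\mu(\{x:\af_g\gm_n(x)\ne\gm_n\bt_g(x)\})\to0,\qquad
\sup_{\mu\in T_\bt}\|(\gm_n)_*\mu-r(\mu)\|\to0
$$
for all $g\in\Gamma$, where the norm is total variation. For actions which are not free, such maps exist precisely when $r$ preserves the distribution of stabilizers.

The second, Theorem \ref{MT2}, concerns free minimal actions of an amenable group on a closed connected manifold of dimension at least two. There the $\gm_n$ can be \emph{homeomorphisms of the whole manifold}, isotopic to the identity, with $(\gm_n)_*\mu=r(\mu)$ for all $n$ and all $\mu$. They can at the same time be orbit equivalences off a universally null set. Only this last addition uses \cite{EN1}. The examples in Section 6 show that the equality $(\gm_n)_*=r$ cannot be had on all spaces, that homeomorphisms cannot be had in dimension one, and that the first theorem fails for some non-amenable groups.

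The second theorem rests on Theorem \ref{OU}: for minimal actions of arbitrary countable groups on such a manifold, every affine homeomorphism $T_\bt\to T_\af$ is induced by a homeomorphism. When the simplices are points, this is contained in the homeomorphic measures theorem of von Neumann, Oxtoby and Ulam (\cite{OU}). In that case approximate conjugacy by homeomorphisms also follows from the measure preserving Lusin theorems of Oxtoby, White and Alpern (see \cite{AP}). The difficulty in general is that there may be uncountably many mutually singular measures to be moved by one map. On the Cantor set the corresponding statement is false, since the measures of clopen sets form a further invariant (see \cite{GPS}, \cite{Ak}, \cite{Gl}). Two classical ideas are borrowed in the proofs. One is the back-and-forth construction for tame Cantor sets (\cite{Bi}). The other is the passage from approximate to exact transitivity in Ancel's proof of the Effros theorem (\cite{An}).

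Section 2 fixes notation and states the results that we quote. Section 3 constructs towers, tame sets and matchings uniformly over the simplex. Section 4 shows how to move simplices of measures by homeomorphisms. Section 5 contains the definitions of approximate conjugacy and the proofs of the two theorems. Section 6 discusses their sharpness.

\section{Preliminaries}

\begin{NN}\label{P1}
(1) Throughout, $X$ is an infinite compact metric space and groups are countable. An action $\af=(\af_g)_{g\in\Gamma}$ is by homeomorphisms, and its set $T_\af$ of invariant Borel probability measures is assumed to be non-empty. If $\af$ is minimal, then $X$ is perfect, all orbits are infinite, and every $\mu\in T_\af$ is non-atomic with full support. A minimal homeomorphism of $X$ is the same thing as a free minimal action of $\Z$.

(2) The set $T=T_\af$ is a Choquet simplex. The space $\Aff(T)$ of real continuous affine functions has the Riesz decomposition property. Its dual is the space of invariant signed measures, and we write $a(\lambda)$ for the pairing. By ergodic decomposition (\cite{V}) there is an invariant Borel map $\pi_\af$ from $X$ to the set $\partial_eT$ of ergodic measures such that $\om(\pi_\af^{-1}(\om))=1$ for $\om\in\partial_eT$, and $\mu=\int\pi_\af(x)\,d\mu(x)$ for $\mu\in T$.

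(3) A \emph{castle} for $\af$ is a finite family $(S_i,B_i)$ of finite sets $S_i\subset\Gamma$ and Borel \emph{bases} $B_i\subset X$ such that the \emph{levels} $\af_sB_i$ ($s\in S_i$, all $i$) are pairwise disjoint. For finite $F,S\subset\Gamma$ put $S^F=\{s\in S:Fs\subset S\}$.

Let $\Fix_\af F$ be the set of points fixed by all $\af_g$, $g\in F$. A map $r:T_\bt\to T_\af$ \emph{preserves stabilizers} if $r(\mu)(\Fix_\af F)=\mu(\Fix_\bt F)$ for all $\mu$ and all finite $F$. Equivalently, the stabilizer of a random point has the same distribution for $(\bt,\mu)$ as for $(\af,r(\mu))$. This is automatic for free actions.
\end{NN}

\begin{NN}\label{P2}
(4) Fix $T=T_\af$. Put $\|f\|_T=\sup_{\mu\in T}\int|f|\,d\mu$. For a Borel set $E$ put $\wh E(\mu)=\mu(E)$ and $\|E\|_T=\|1_E\|_T$. We call $E$ (universally) \emph{null} if $\|E\|_T=0$, and ``a.e.'' means outside such a set.

By \emph{Dini's argument} we mean the following consequence of compactness: if upper semicontinuous functions on $T$ decrease to a strictly negative function, then one of them is strictly negative. Thus a closed set $Z$ with $\|Z\|_T<\ep$ has a neighborhood with the same property. Likewise, an open set $V$ with $\wh V>a$, where $a$ is continuous, contains a compact set $C$ with $\wh C>a$.

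(5) Let $\cA$ be the algebra of Borel sets with null boundary. The action has the \emph{small boundary property} if $\cA$ contains a base of the topology. A Borel set $E$ is \emph{regular} if $1_E$ is a $\|\cdot\|_T$-limit of continuous functions. In that case $\wh E\in\Aff(T)$. The regular sets form an algebra which is closed under $\|\cdot\|_T$-limits. By Dini's argument this algebra contains $\cA$, and an open or closed set $E$ is regular if and only if $\wh E$ is continuous.

(6) A Borel injection $\theta:D\to X$ is \emph{$T$-preserving} if $\mu(\theta E)=\mu(E)$ for all Borel $E\subset D$ and all $\mu\in T$. A \emph{regular automorphism} is a $T$-preserving bijection $\phi$ between two conull Borel sets such that $f\circ\phi$ and $f\circ\phi^{-1}$ are $\|\cdot\|_T$-limits of continuous functions for every $f\in C(X)$. Both $\phi$ and $\phi^{-1}$ then carry regular sets to regular sets.
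\end{NN}

\begin{NN}\label{P3}
(7) Throughout, $M$ is a compact connected topological manifold without boundary, of dimension $d\ge2$, with a fixed metric. A \emph{ball} is the image of $(-1,1)^d$ under an open embedding $\R^d\to M$. A compact set is \emph{tame} if, for every $\dt>0$, it is covered by finitely many pairwise disjoint balls of diameter less than $\dt$. Tame sets have dimension at most zero. Tameness passes to closed subsets, to finite disjoint unions and to images under homeomorphisms of $M$.

(8) For a homeomorphism $\sm$ of $M$ put $\disp(\sm)=\sup_x\di(\sm x,x)$. We give the homeomorphism group the complete metric
$$\sup_x\di(\sm x,\sm'x)+\sup_x\di(\sm^{-1}x,\sm'^{-1}x).$$
For $U\subset M$ open, let $G_U$ be the closed subgroup generated by the homeomorphisms which have compact support in some ball contained in $U$. Its elements fix $M\setminus U$ pointwise. They are isotopic to the identity, by the Alexander trick and the local contractibility of the homeomorphism group (\cite{EK}). A compact subset of a ball $D$ can be \emph{squeezed} into any non-empty open subset of $D$ by an element of $G_D$. If $U$ is connected, then $G_U$ is transitive on $U$.

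(9) A \emph{region} is a set $U=U_0\setminus L$, where $U_0$ is $M$ or a ball and $L$ is closed of dimension at most zero. Since $d\ge2$, removing $L$ from a connected open set leaves it connected (\cite{HW}, Theorem IV.4 and its corollaries). So $U$ is connected.

Moreover, there is an integer $c=c(U)$ with the following property. For every $\dt>0$, the region $U$ is a finite union of non-empty connected open sets of diameter at most $\dt$, which can be sorted into $c$ classes of pairwise disjoint sets. To see this, write $U_0$ as a finite union of balls. In each ball use the traces of the cubes $\ell(v+(0,2)^d)$, $v\in\Z^d$, for small $\ell$, sort them by $v$ modulo $2$, and remove $L$.
\end{NN}

We quote three theorems.

\begin{thm}\label{OWE}
Let an amenable group $\Gamma$ act on $X$ by $\bt$ and by $\af$, with non-atomic invariant probability measures $\mu$ and $\nu$. Let $F\subset\Gamma$ be finite and $\ep>0$.

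{\rm(a) (\cite{OW})} There is a Borel equivalence relation, whose classes are finite subsets of $\bt$-orbits, such that $\mu(\{x:\bt_gx\sim x\text{ for all }g\in F\})>1-\ep$.

{\rm(b) (\cite{El}, Theorem 9; \cite{Gi}, Theorem A)} If the stabilizers have the same distribution for $(\bt,\mu)$ and $(\af,\nu)$, then there is an isomorphism $\rho:(X,\mu)\to(X,\nu)$ with $\mu(\{x:\rho\bt_gx=\af_g\rho x\text{ for all }g\in F\})>1-\ep$.
\end{thm}

\begin{thm}[\cite{KS}, Theorem 5.6]\label{KS}
Let $\af$ be a free action of an infinite amenable group $\Gamma$ on $X$ with the small boundary property. For every finite $F\subset\Gamma$ and $\ep>0$ there is a castle $(S_i,B_i)$ with open bases such that $|S_i^F|>(1-\ep)|S_i|$ for all $i$ and $\sum_i|S_i|\,\mu(B_i)>1-\ep$ for all $\mu\in T_\af$.
\end{thm}

\begin{thm}[a special case of \cite{EN1}, Corollary 1.3]\label{EN}
Let $\af$ and $\bt$ be free minimal actions of amenable groups on $X$ with the small boundary property, and suppose that $T_\af=T_\bt$. Then there is a regular automorphism, from a $\bt$-invariant conull set onto an $\af$-invariant one, which maps $\bt$-orbits onto $\af$-orbits.
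\end{thm}

\section{Uniform Rohlin towers and tame sets}

We begin with a general space $X$, two minimal actions $\af,\bt$ of $\Gamma$ on $X$, and an affine homeomorphism $r:T_\bt\to T_\af$. The first lemma is the usual isomorphism theorem for measures, with a parameter.

\begin{Lem}\label{fibre}
For Borel sets $B,B'\subset X$ there are a Borel set $D\subset B$ and a Borel injection $\theta:D\to B'$ such that, for all $\om\in\partial_eT_\bt$ and all Borel $E\subset D$,
$$\om(D)=\min\{\om(B),r(\om)(B')\}\quad\text{and}\quad r(\om)(\theta E)=\om(E).$$
\end{Lem}

\begin{proof}
Identify $X$ with $[0,1]$ as a Borel space. Let $B_*$ be the Borel set of those $x\in B$ for which $\pi_\bt(x)(B\cap(x-q,x])>0$ for all rational $q>0$. The Borel map
$$\Phi(x)=\big(\pi_\bt(x),\ \pi_\bt(x)(B\cap[0,x])\big)$$
is injective on $B_*$. Each $\om$ is non-atomic and is concentrated on $\pi_\bt^{-1}(\om)$. Hence $\om(B\setminus B_*)=0$, and $\Phi$ carries $\om|_B$ to Lebesgue measure on $\{\om\}\times[0,\om(B)]$. Define $B'_*$ and $\Phi'$ in the same way from $\af$, but with first coordinate $r^{-1}\pi_\af(x)$. Injective Borel images are Borel, so we may take $D=B_*\cap\Phi^{-1}(\Phi'B'_*)$ and $\theta=(\Phi'|_{B'_*})^{-1}\Phi$.
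\end{proof}

\begin{Prop}\label{Borel}
Suppose that $\Gamma$ is amenable and that $r$ preserves stabilizers. For every finite $F\subset\Gamma$ and $\ep>0$ there are Borel sets $D_0\subset D\subset X$ and a Borel injection $\theta:D\to X$ such that

{\rm(1)} $\mu(D_0)>1-\ep$ and $r(\mu)(\theta E)=\mu(E)$ for all $\mu\in T_\bt$ and all Borel $E\subset D$;

{\rm(2)} $\bt_gx\in D$ and $\theta\bt_gx=\af_g\theta x$ for all $x\in D_0$ and $g\in F$.
\end{Prop}

\begin{proof}
A \emph{pattern} is a finite list of finite sets $S_i^0\subset S_i\subset\Gamma$ and maps $t_i:F\times S_i^0\to S_i$. Borel sets $B_i$ \emph{realize} it for $\bt$ if $(S_i,B_i)$ is a castle for $\bt$ and $\bt_{gs}=\bt_{t_i(g,s)}$ on $B_i$ for all $g\in F$ and $s\in S_i^0$. Fix a countable algebra $\mathcal C$ which generates the Borel sets, is invariant under both actions, and contains all their fixed point sets.

We claim that for each $\om\in\partial_eT_\bt$ there is a pattern with realizations $(B_i)$ for $\bt$ and $(B_i')$ for $\af$, all in $\mathcal C$, such that
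\begin{equation}\label{e1}
\sum_i|S_i^0|\min\{\om(B_i),r(\om)(B_i')\}>1-\ep.
\end{equation}
Take the relation given by \ref{OWE}(a) for $\om$, and a Borel transversal for it. For $x$ in the transversal, let $S$ be the first finite subset of $\Gamma$, in a fixed enumeration, for which $s\mapsto\bt_sx$ is a bijection of $S$ onto the class of $x$. Let $S^0$ consist of those $s\in S$ for which $\bt_{gs}x\sim x$ for all $g\in F$, and define $t$ by $\bt_{gs}x=\bt_{t(g,s)}x$. Divide the transversal according to the countably many values of $(S,S^0,t)$. Finitely many of the pieces realize a pattern with $\sum_i|S_i^0|\om(B_i)>1-\ep$.

Next apply \ref{OWE}(b) to $\om$, $r(\om)$ and the set $\bigcup_i(S_i\cup FS_i)$, with a very small tolerance. Delete from $B_i$ the points at which $\rho$ fails to intertwine these group elements, and put $B_i'=\rho B_i$. After null sets are discarded, this gives Borel realizations satisfying (\ref{e1}).

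Finally approximate $B_i$ in $\om$-measure by $C_i\in\mathcal C$. Delete from $C_i$ the points $x$ at which one of the required identities fails, and those for which $\bt_sx\in\bt_{s'}C_{i'}$ for some $s\in S_i$, $s'\in S_{i'}$ with $(i,s)\ne(i',s')$. The deleted sets belong to $\mathcal C$, and their measures tend to zero as the approximation improves. Treating the $B_i'$ in the same way proves the claim.

There are only countably many patterns with a pair of realizations in $\mathcal C$, and each satisfies (\ref{e1}) on a Borel set of $\om$. So $\partial_eT_\bt$ has a countable Borel partition into sets $\Omega$, on each of which a single choice works. For each $\Omega$ and each $i$ in its pattern, apply \ref{fibre} to $B_i\cap\pi_\bt^{-1}\Omega$ and $B_i'\cap\pi_\af^{-1}(r\Omega)$. We obtain a map $\theta_{\Omega,i}$ with domain $D_{\Omega,i}$. Put
$$\theta(\bt_sx)=\af_s\theta_{\Omega,i}(x)\qquad(x\in D_{\Omega,i},\ s\in S_i).$$
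Since $\pi_\af$ and $\pi_\bt$ are invariant, this defines a Borel injection. Let $D$ be its domain, and let $D_0$ be the part of $D$ on which $s\in S_i^0$. Then (2) holds, and (1) holds for ergodic $\mu$. Since $r$ is continuous and affine, $r(\mu)=\int r(\pi_\bt(x))\,d\mu(x)$. So (1) holds for all $\mu$.
\end{proof}

In the rest of this section, $\af$ is a minimal action of an arbitrary countable group $\Gamma$ on the manifold $M$, and $T=T_\af$. The next lemma is known (see \cite{LW} and \cite{GHK}, Corollary 5.10). We include a short proof.

\begin{Lem}\label{SBP}
If $C$ is closed, $V$ is open and $C\subset V$, then there is a closed $A\in\cA$ with $C\subset A\subset V$. If $E$ is in $\cA$, or is open and regular, then it contains closed sets $A\in\cA$ with $\|E\setminus A\|_T$ arbitrarily small.
\end{Lem}

\begin{proof}
Let $g_0,\dots,g_d\in\Gamma$, and let $Y$ be a compact set whose translates $\af_{g_j}Y$ are pairwise disjoint. Consider the $f\in C(M,\R)$ for which $(f\circ\af_{g_j})_j:Y\to\R^{d+1}$ omits $0$. They form an open set. This set is dense, by the Tietze theorem and because $\dim Y\le d$ (\cite{HW}, Theorem VI.1).

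Let $Y$ range over the closures of the sets in a countable base. By Baire's theorem, the zero set of a generic $f$ meets each orbit in at most $d$ points. Since orbits are infinite, such a set is null. Choose such an $f$ which is positive on $C$ and negative off $V$, and put $A=\{f\ge0\}$. The second assertion follows from the first and Dini's argument, applied to the interior of $E$.
\end{proof}

\begin{Lem}\label{tower}
Let $A\in\cA$, $n\ge1$ and $\ep>0$. There is a castle $(S_k,B_k)$ with $|S_k|=n$ whose levels lie in $A$ and cover $A$ up to a set $R$ with $\|R\|_T<\ep$. The bases can be taken to be closed sets in $\cA$ of arbitrarily small diameter.
\end{Lem}

\begin{proof}
Choose $W\in\cA$ with non-empty interior and $\|W\|_T<\ep/n$. Finitely many translates of $W$ cover $M$. So there are distinct $g_1,\dots,g_q\in\Gamma$ and a partition of $A$ into sets $A_l\in\cA$ with $A_l\subset\af_{g_l}W$. The sets $\af_{g_l}^{-1}A_l$ generate a finite partition of $W$. To each atom $B$ attach the levels $\af_{g_l}B$, for those $l$ with $\af_{g_l}B\subset A_l$. All these levels together partition $A$.

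Group the levels over each $B$ into blocks of $n$, leaving fewer than $n$ unused. The unused levels have total measure at most $n\mu(W)$ for each $\mu\in T$. Now subdivide the bases and shrink them slightly, using \ref{SBP}.
\end{proof}

\begin{Lem}\label{tame}
For every $\ep>0$ there is a regular tame set $K$ with $\|M\setminus K\|_T<\ep$.
\end{Lem}

\begin{proof}
Fix $\dt>0$, $0<\eta<1$ and $n>2d/\eta$. Apply \ref{tower} to $M$ with tolerance $\eta/2$, so that each compact base $B_k$ lies in a chart $\R^d$. Write $S_k=\{s_{k,1},\dots,s_{k,n}\}$.

In the chart, let the $j$-th grid ($1\le j\le n$) consist of the open cubes of side $\ell$ with vertices in $\ell(\Z^d+\frac jn(1,\dots,1))$. A real number lies in $\ell(\Z+\frac jn)$ for at most one $j$. So every point is covered by at least $n-d$ of the $n$ grids.

Consider the balls $\af_{s_{k,j}}Q$, where $Q$ is a cube of the $j$-th grid which meets $B_k$. The levels of the castle are disjoint compact sets. Hence, for small $\ell$, these balls are pairwise disjoint and have diameter less than $\dt$. By invariance their union $O$ satisfies
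$$\mu(O)\ge\sum_k(n-d)\mu(B_k)>(1-d/n)(1-\eta/2)>1-\eta\qquad(\mu\in T).$$
By Dini's argument and \ref{SBP}, $O$ contains a closed set $A(\dt,\eta)\in\cA$ with $\|M\setminus A(\dt,\eta)\|_T<\eta$. Assuming $\ep<1$, put $K=\bigcap_{l\ge1}A(1/l,2^{-l-1}\ep)$. This set is tame. It is regular because it is the $\|\cdot\|_T$-limit of the finite intersections.
\end{proof}

The following is a form of the marriage lemma which holds for all invariant measures at once.

\begin{Lem}\label{marriage}
Let $V_1,\dots,V_q$ be open sets, not necessarily distinct. Let $a_1,\dots,a_q\in\Aff(T)$ be non-negative, and suppose that
\begin{equation}\label{Hall}
\sum_{i\in I}a_i(\mu)\le\mu\Big(\bigcup_{i\in I}V_i\Big)\quad\text{for all }I\subset\{1,\dots,q\}\text{ and }\mu\in T.
\end{equation}
For every $\ep>0$ there are pairwise disjoint closed sets $A_i\in\cA$ with $A_i\subset V_i$ and $|\wh{A_i}-a_i|<\ep$ on $T$.
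\end{Lem}

\begin{proof}
Let $\mathcal K\subset\Aff(T)^q$ be the norm closure of the set of tuples $(\wh{A_i})$, where the $A_i\subset V_i$ are disjoint closed sets in $\cA$. Given two such families $(A_i)$ and $(A_i')$, apply \ref{tower} with $n=2$ to each atom of the algebra they generate. Let $H$ be the union of the first levels and $H'$ the union of the second levels. The sets $(A_i\cap H)\cup(A_i'\cap H')$ form another such family, whose tuple is as close as we like to the average of the two given tuples. Thus $\mathcal K$ is convex.

Suppose that $(a_i)\notin\mathcal K$. By the Hahn--Banach theorem there are invariant signed measures $\lambda_i$ with
\begin{equation}\label{e2}
\sum_ia_i(\lambda_i)>\sup_{(A_i)}\sum_i\lambda_i(A_i).
\end{equation}
Put $\lambda=\sum_i|\lambda_i|$. Write $\lambda_i^+=u_i\lambda$ with invariant Borel functions $0\le u_i\le1$, and put $u=\max_iu_i1_{V_i}$. Let $E_i\subset V_i$ be the set on which $u>0$ and $i$ is the least index attaining the maximum. Then $\sum_i\lambda_i(E_i)=\int u\,d\lambda$. Approximate the disjoint sets $E_i$ in $\lambda$-measure by compact subsets, and enlarge these slightly by \ref{SBP}. This shows that the supremum in (\ref{e2}) is at least $\int u\,d\lambda$.

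For $t>0$, let $\lambda_{t,I}$ be the restriction of $\lambda$ to the invariant set on which $\{i:u_i>t\}=I$. It is a positive invariant measure, so (\ref{Hall}) gives
$$\sum_ia_i(\lambda|_{\{u_i>t\}})=\sum_I\sum_{i\in I}a_i(\lambda_{t,I})\le\sum_I\lambda_{t,I}\Big(\bigcup_{i\in I}V_i\Big)=\lambda(\{u>t\}).$$
The Riemann sums of $\int_0^1\lambda|_{\{u_i>t\}}\,dt$ converge in norm to $\lambda_i^+$. Integrating over $t$, we obtain $\sum_ia_i(\lambda_i)\le\sum_ia_i(\lambda_i^+)\le\int u\,d\lambda$. This contradicts (\ref{e2}).
\end{proof}

\begin{Lem}\label{common}
Suppose that $\Gamma$ is amenable and that $\af$ and $\bt$ are free minimal actions of $\Gamma$ on $M$ with $T_\af=T_\bt=T$. Let $F\subset\Gamma$ be finite and $\ep>0$. There are castles $(S_i,B_i)$ for $\bt$ and $(S_i,B_i')$ for $\af$, with open bases in $\cA$, and constants $p_i$ such that
$$\wh{B_i}\ge p_i,\qquad\wh{B_i'}\ge p_i,\qquad\sum_ip_i|S_i^F|>1-\ep.$$
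\end{Lem}

\begin{proof}
Fix $\mu_0\in T$. By \ref{SBP} and \ref{KS} there is a castle $(S_i,Z_i)$ for $\bt$ with $q_i=\mu_0(Z_i)>0$ and $\sum_iq_i|S_i^F|>1-\ep$. Choose $\eta>0$ so small that the numbers $p_i=(1-\eta)^3q_i$ satisfy the same inequality. We construct the $B_i'$. The $B_i$ are obtained in the same way, with $\bt$ in place of $\af$.

Put $S=\bigcup_iS_i$. By \ref{KS}, Dini's argument and \ref{SBP}, there is a castle $(R_k,C_k)$ for $\af$ with open bases in $\cA$ such that $\sum_k|R_k^S|\wh{C_k}>(1-\eta)^2$. For $z\in M$ let
$$w_k(z)=\{(i,g):g\in R_k^S,\ \bt_gz\in Z_i\}.$$
Since $(S_i,Z_i)$ is a castle, the sets $S_ig$ with $(i,g)\in w_k(z)$ are pairwise disjoint subsets of $R_k$.

For each of the finitely many values $w$ of $w_k$, put $P_k(w)=\mu_0(\{w_k=w\})$. Apply \ref{marriage} with all the open sets equal to $C_k$, and pass to interiors. We obtain disjoint open sets $C_{k,w}\subset C_k$ in $\cA$ with $\wh{C_{k,w}}$ as close as we like to $P_k(w)\wh{C_k}$. Put
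$$B_i'=\bigcup_{k,w}\ \bigcup_{g:\,(i,g)\in w}\af_gC_{k,w}.$$
Then $(S_i,B_i')$ is a castle for $\af$. For $g\in R_k^S$, invariance of $\mu_0$ gives $\sum_{w\ni(i,g)}P_k(w)=q_i$. So $\wh{B_i'}$ is as close as we like to $q_i\sum_k|R_k^S|\wh{C_k}$, which exceeds $(1-\eta)^2q_i$.
\end{proof}

The last lemma of this section is a topological version of the familiar exhaustion argument of Hopf and Dye.

\begin{Lem}\label{match}
Let $\phi$ be a regular automorphism. Let $V$ and $V'$ be open regular sets, and let $a\in\Aff(T)$ satisfy $a\le\wh V$ and $a\le\wh{V'}$. For every $\ep>0$ there are a regular tame set $K\subset V$ with $\wh K>a-\ep$ and a $T$-preserving homeomorphism $\theta$ of $K$ onto a tame subset of $V'$, such that $\theta(x)$ lies in the $\af$-orbit of $\phi(x)$ for a.e.\ $x\in K$.
\end{Lem}

\begin{proof}
Enumerate $\Gamma=\{g_1,g_2,\dots\}$ and put $\phi_n=\af_{g_n}\phi$. Let $V_0$ be the part of $V$ in the domain of $\phi$. Define regular sets inductively by
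$$E_n=\Big(V_0\setminus\bigcup_{l<n}E_l\Big)\cap\phi_n^{-1}\Big(V'\setminus\bigcup_{l<n}E_l'\Big),\qquad E_n'=\phi_nE_n.$$
No orbit meets both $\phi(V_0\setminus\bigcup_nE_n)$ and $V'\setminus\bigcup_nE_n'$. So each ergodic measure vanishes on one of these two sets. Hence $\sum_n\wh{E_n}\ge a$ on $\partial_eT$, and therefore on $T$. By Dini's argument, $\sum_{n\le N}\wh{E_n}>a-\ep/2$ for some $N$. Put $\eta=\ep/(10N)$.

We first replace $\phi$ by a continuous map. Embed $M$ in a Euclidean space, and choose continuous vector valued functions $F_k$ on $M$ with $\|F_k-\phi\|_T<4^{-k}$. By \ref{SBP} there are closed sets $A_k\in\cA$ with
$$\{|F_{k+1}-F_k|\le2^{-k}\}\subset A_k\subset\{|F_{k+1}-F_k|<2^{1-k}\}.$$
Then $\|M\setminus A_k\|_T\le2^{1-k}$. For large $k_0$, the set $Y=\bigcap_{k\ge k_0}A_k$ is regular and $\|M\setminus Y\|_T<\eta/2$. On $Y$ the $F_k$ converge uniformly to a continuous map $\psi$, which equals $\phi$ a.e. Construct $Y'$ and $\psi'$ in the same way from $\phi^{-1}$, and put
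$$C=\{x\in Y:\psi x\in Y',\ \psi'\psi x=x\}.$$
This compact set differs from $Y\cap\phi^{-1}Y'$ by a null set. So it is regular and $\|M\setminus C\|_T<\eta$. The map $\psi|_C$ is injective. It is $T$-preserving, since it and its inverse agree a.e.\ with $\phi$ and $\phi^{-1}$.

Next we find disjoint closed sets $L_1,\dots,L_N\subset V$ in $\cA$ with $\|L_n\triangle E_n\|_T<\eta$. Take continuous functions $f_n$ very close to $1_{E_n}$ in $\|\cdot\|_T$. Insert a closed set of $\cA$ between
$$\{f_n\ge\tfrac23,\ f_l\le\tfrac13\text{ for }l\ne n\}\quad\text{and}\quad\{f_n>\tfrac12,\ f_l<\tfrac12\text{ for }l\ne n\},$$
and intersect it with a closed subset of $V$ in $\cA$ which nearly exhausts $V$. In the same way, find disjoint sets $L_n'\subset V'$ which approximate the $E_n'$.

Let $K_0$ be a regular tame set with $\|M\setminus K_0\|_T<\eta$, and put
$$K_n=\{x\in C\cap K_0\cap L_n:\af_{g_n}\psi x\in K_0\cap L_n'\}\qquad(1\le n\le N).$$
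These sets are compact and regular, and $\|E_n\setminus K_n\|_T<5\eta$. Take $K=\bigcup_{n=1}^NK_n$, and let $\theta=\af_{g_n}\psi$ on $K_n$.
\end{proof}

\section{Perturbations by homeomorphisms}

The first two lemmas are purely topological. The second is essentially classical (compare \cite{Bi}).

\begin{Lem}\label{move}
Let $V_1,\dots,V_q$ be connected open subsets of an open set $U\subset M$, of diameter at most $\dt$, which can be sorted into $c$ classes of pairwise disjoint sets. Let $K_1,\dots,K_p$ be disjoint tame sets and $W_1,\dots,W_p$ non-empty open sets, with $K_j\cup W_j\subset V_{i(j)}$. Then there is $\sm\in G_U$, equal to the identity off $\bigcup_iV_i$, such that $\sm K_j\subset W_j$ for all $j$ and $\disp(\sm)\le(c+1)\dt$. If $c=1$, then $\sm$ preserves each $V_i$.
\end{Lem}

\begin{proof}
Cover $\bigcup_jK_j$ by finitely many disjoint balls $D_l$, so small that each meets exactly one set $K_{j(l)}$ and lies in $V_{i(j(l))}$. Choose points $x_l\in D_l$ and $y_l\in W_{j(l)}$, all distinct.

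Since $d\ge2$, the set $V_{i(j(l))}$ remains connected when all the chosen points other than $x_l$ and $y_l$ are removed. So some element of $G_{V_{i(j(l))}}$ takes $x_l$ to $y_l$ and fixes the other chosen points. Compose these elements class by class, and call the result $\sm'$. Then $\sm'x_l=y_l$ for all $l$, and $\disp(\sm')\le c\dt$.

Let $\sm''$ squeeze $K_{j(l)}\cap D_l$ into $D_l\cap\sm'^{-1}W_{j(l)}$ inside each $D_l$. Then $\sm=\sm'\sm''$ has the required properties.
\end{proof}

\begin{Lem}\label{extend}
Let $U\subset M$ be open and connected. Every homeomorphism $\theta:K\to K'$ between tame subsets of $U$ extends to an element of $G_U$.
\end{Lem}

\begin{proof}
Call $(h,\cV)$ \emph{adapted} to $\theta$ if $h\in G_U$, if $\cV$ is a finite family of disjoint connected open subsets of $U$ covering $K$, and if $\theta(K\cap V)\subset hV$ for all $V\in\cV$. In that case $(h^{-1},h\cV)$ is adapted to $\theta^{-1}$. The pair $(\id,\{U\})$ is adapted.

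Given an adapted pair and $\dt>0$, cover $K'$ by disjoint balls $W_j$ of diameter less than $\dt$, each contained in a member of $h\cV$. The sets $K_j=h\theta^{-1}(K'\cap W_j)$ are disjoint and tame, and $K_j$ lies in the same member of $h\cV$ as $W_j$. Let $\sm$ be given by \ref{move} for the family $h\cV$, with $c=1$. Put $h'=\sm h$ and $\cV'=\{h'^{-1}W_j\}$.

Then $(h',\cV')$ is adapted, $\cV'$ refines $\cV$, and $h'\cV'$ refines $h\cV$ and has mesh less than $\dt$. The distance from $h$ to $h'$ is at most the sum of the meshes of $\cV$ and $h\cV$. Apply this step alternately to $\theta$ and to $\theta^{-1}$, with $\dt=2^{-n}$ at the $n$-th step. The resulting homeomorphisms form a Cauchy sequence in $G_U$, and the limit extends $\theta$.
\end{proof}

\begin{thm}\label{OU}
Let $\af$ and $\bt$ be minimal actions on $M$ of two countable groups, and let $r:T_\bt\to T_\af$ be an affine homeomorphism. Then there is a homeomorphism $h$ of $M$, isotopic to the identity, such that $h_*\mu=r(\mu)$ for all $\mu\in T_\bt$.

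More generally, let $U$ be a region which is regular for $T_\bt$ and satisfies $r(\mu)(U)=\mu(U)$ for all $\mu$. Then there is $h\in G_U$ with $h_*(\mu|_U)=r(\mu)|_U$ for all $\mu\in T_\bt$.
\end{thm}

\begin{proof}
The first statement is the case $U=M$ of the second. Put $T=T_\bt$. Let $\cS$ be the set of families $m=(m_t)_{t\in T}$ of the form $m_t=s(t)|_U$, where $s$ is an affine homeomorphism of $T$ onto the simplex of some minimal action on $M$, and $s(t)(U)=t(U)$ for all $t$. Since an action can be conjugated, $G_U$ acts on $\cS$ by push-forward. We must show that it acts transitively.

Give $\cS$ the metric $\sup_{t,f}|m_t(f)-m_t'(f)|$, where $f$ ranges over the $1$-Lipschitz functions on $M$ with $|f|\le1$. It induces weak$^*$ convergence, uniformly in $t$. The action of $G_U$ is jointly continuous, and $\sm m$ is within $\disp(\sm)$ of $m$.

Let $f:U\to[0,1]$ be continuous, and write $m(f)$ for the function $t\mapsto m_t(f)$. The functions $m(f)$ and $m(1-f)$ are lower semicontinuous and have the continuous sum $\wh U$. So $m(f)\in\Aff(T)$. Moreover $m\mapsto m(f)$ is norm continuous. Indeed, if $m^n\to m$ and $t_n\to t$, then $m^n_{t_n}\to m_t$ weak$^*$, and $m_t$ vanishes on the set of discontinuities of $f1_U$.

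\emph{Step 1.} Let $V_1,\dots,V_q$ be non-empty connected open sets with union $U$, of diameter at most $\dt$, sorted into $c$ classes of disjoint sets. Let $(f_i)$ be a partition of unity on $U$ with $\{f_i>0\}=V_i$. Suppose that $m,m'\in\cS$ satisfy
\begin{equation}\label{e3}
\sum_{i\in I}m_t'(f_i)\le m_t\Big(\bigcup_{i\in I}V_i\Big)\quad\text{for all }I\text{ and }t.
\end{equation}
We show that $m'$ is a limit of points $\sm m$ with $\sm\in G_U$ and $\disp(\sm)\le(c+1)\dt$.

Given $\eta>0$, take a finite partition of unity $(e_j)$ on $M$ such that the sets $W_j=\{e_j>0\}$ are non-empty and have diameter less than $\eta$. To each pair $(i,j)$ with $V_i\cap W_j\ne\emptyset$ attach the open set $V_i$ and the function $a_{ij}=m'(f_ie_j)$. By (\ref{e3}), these data satisfy (\ref{Hall}) for the action which defines $m$. By \ref{marriage} and \ref{tame} there are disjoint tame sets $K_{ij}\subset V_i$ with
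$$\sum_{i,j}|m_t(K_{ij})-a_{ij}(t)|<\eta\qquad(t\in T).$$
Since $\sum_{i,j}a_{ij}(t)=m_t(U)$, these sets carry all but $\eta$ of the mass of $m_t$.

By \ref{move} there is $\sm\in G_U$ with $\sm K_{ij}\subset V_i\cap W_j$ and $\disp(\sm)\le(c+1)\dt$. Choose $w_j\in W_j$. On the test functions, $\sum_jm'_t(e_j)\dt_{w_j}$ differs from $m'_t$ by at most $\eta$, and from $\sm_*m_t$ by at most $3\eta$. So $\sm m$ is within $4\eta$ of $m'$.

\emph{Step 2.} Taking $q=1$ and $V_1=U$ in Step 1, we see that every orbit is dense. Let $N(m,\dt)$ be the closure of $\{\sm m:\sm\in G_U,\ \disp(\sm)\le\dt\}$. We show that it is a neighborhood of $m$ for every $\dt>0$.

By \ref{P3}(9) and Step 1, it suffices to check that, for a fixed cover, (\ref{e3}) holds for all $m'$ near $m$. If $I$ is empty or contains all the indices, then (\ref{e3}) is an equality. Otherwise $\bigcup_{i\in I}V_i$ meets some $V_k$ with $k\notin I$, because $U$ is connected. Since $m_t$ is positive on non-empty open subsets of $U$, we get
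$$m_t\Big(\bigcup_{i\in I}V_i\Big)-\sum_{i\in I}m_t(f_i)>0.$$
The left side is lower semicontinuous in $t$, so it has a positive minimum. The continuity of $m'\mapsto m'(f_i)$ now gives the assertion.

\emph{Step 3.} Fix $m,m'\in\cS$. For $u\in G_U$ choose $0<\dt_n(u)<2^{-n}$ such that $\sm u$ is within $2^{-n}$ of $u$ whenever $\disp(\sm)\le\dt_n(u)$. We construct $u_n,v_n\in G_U$ with
\begin{equation}\label{e4}
v_nm'\in N(u_nm,\dt_n(u_n)).
\end{equation}
Put $u_0=\id$. Step 2 provides $v_0$.

Suppose that (\ref{e4}) holds. Since $N(v_nm',\dt_n(v_n))$ is a neighborhood of $v_nm'$, it contains a point $u_{n+1}m$, where $u_{n+1}=\sm u_n$ and $\disp(\sm)\le\dt_n(u_n)$. For the same reason, $N(u_{n+1}m,\dt_{n+1}(u_{n+1}))$ contains a point $v_{n+1}m'$, where $v_{n+1}=\sm'v_n$ and $\disp(\sm')\le\dt_n(v_n)$. This completes the induction.

The two sequences converge to elements $u,v\in G_U$. By (\ref{e4}), $u_nm$ and $v_nm'$ are within $2^{-n}$ of each other. Hence $um=vm'$.
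\end{proof}

In the rest of this section, $\af$ is again a minimal action on $M$ and $T=T_\af$.

\begin{Cor}\label{Text}
Let $U$ be a regular region and $K\subset U$ a regular tame set. Every $T$-preserving homeomorphism $\theta$ of $K$ onto a tame subset of $U$ extends to a $T$-preserving element of $G_U$.
\end{Cor}

\begin{proof}
Extend $\theta$ to $h_0\in G_U$ by \ref{extend}. The set $U'=U\setminus\theta K$ is a region. For $\mu\in T$, the measures $(h_0)_*\mu$ and $\mu$ agree on $M\setminus U'$. So both give $U'$ the mass $\mu(U)-\mu(K)$, which is continuous in $\mu$. Apply \ref{OU} to $U'$, with $\bt=h_0\af h_0^{-1}$ and $r=(h_0^{-1})_*$, and let $h_1\in G_{U'}$ be the result. Then $h_1h_0$ is the required extension.
\end{proof}

The remaining two results are needed only for the assertions about orbits.

\begin{Lem}\label{balls}
For $\dt,\ep>0$ there are finitely many disjoint balls $D_j\in\cA$ of diameter less than $\dt$ with $\|M\setminus\bigcup_jD_j\|_T<\ep$.
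\end{Lem}

\begin{proof}
Cover the set $K$ of \ref{tame} by disjoint balls of diameter less than $\dt$, and let $D$ be one of them. It suffices to find a ball in $\cA$ between $K\cap D$ and $D$. Take a slightly smaller concentric ball $D_1\supset K\cap D$. Its boundary $Z$ is a compact nowhere dense subset of $V=D\setminus K$.

For $\eta>0$, the set $\{\sm\in G_V:\|\sm^{-1}Z\|_T<\eta\}$ is open by \ref{P2}(4). It is also dense. Indeed, given $\sm$, take a tame set $K'$ with $\|M\setminus K'\|_T<\eta$. Cover $\sm K'$ by very small disjoint balls, and in those which meet $Z$ squeeze $\sm K'$ off $Z$. By Baire's theorem, $\sm^{-1}Z$ is null for some $\sm\in G_V$. The ball $\sm^{-1}D_1$ is then as required.
\end{proof}

\begin{Prop}\label{orbit}
Let $\phi$ be a regular automorphism, and let $\theta$ be a $T$-preserving homeomorphism of a regular tame set $K_0$, possibly empty, onto a tame set. Suppose that $\theta(x)$ lies in the $\af$-orbit of $\phi(x)$ for a.e.\ $x\in K_0$. Then $\theta$ extends to a $T$-preserving $h\in G_M$ such that $h(x)$ lies in the $\af$-orbit of $\phi(x)$ for a.e.\ $x\in M$.
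\end{Prop}

\begin{proof}
We construct increasing regular tame sets $K_n$ and $T$-preserving $h_n\in G_M$ such that $h_n$ has the orbit property on $K_n$, and $h_{n+1}=h_n$ on $K_n$. Corollary \ref{Text} gives $h_0$.

Given $h_n$ and $K_n$, choose $\dt$ such that $\sm h_n$ is within $2^{-n}$ of $h_n$ whenever $\disp(\sm)\le\dt$. Take balls $D_j$ from \ref{balls} for $\dt$ and $2^{-n}$. The sets $U_j=D_j\setminus h_nK_n$ are regular regions. Apply \ref{match} with $V=h_n^{-1}U_j$, $V'=U_j$ and $a=\wh{U_j}$. We obtain maps $\theta_j:L_j\to U_j$ with $\sum_j(\wh{U_j}-\wh{L_j})<2^{-n}$.

By \ref{Text}, the map $\theta_jh_n^{-1}:h_nL_j\to U_j$ extends to a $T$-preserving $\sm_j\in G_{U_j}$. Put
$$h_{n+1}=\Big(\prod_j\sm_j\Big)h_n,\qquad K_{n+1}=K_n\cup\bigcup_jL_j.$$
The union is disjoint, so $K_{n+1}$ is tame. Also $\|M\setminus K_{n+1}\|_T\le2^{1-n}$, and $h_{n+1}$ is within $2^{-n}$ of $h_n$. The limit $h=\lim h_n$ is $T$-preserving and agrees with $h_n$ on $K_n$, and $\bigcup_nK_n$ is conull.
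\end{proof}

\section{Approximate conjugacy, uniformly over the simplex}

In this section $\af$ and $\bt$ are minimal actions of the same group $\Gamma$. For $\Gamma=\Z$, the following is Definition 5.2 of \cite{L1}, except that (L1) is required there only for the generator.

\begin{Def}\label{DLin}
The actions $\af$ and $\bt$ on $X$ are \emph{approximately conjugate uniformly in measure} if there are Borel automorphisms $\gm_n$ of $X$ and an affine homeomorphism $r:T_\bt\to T_\af$ for which the following conditions hold, both as stated and with $(\af,\bt,\gm_n,r)$ replaced by $(\bt,\af,\gm_n^{-1},r^{-1})$.

(L1) For each $g\in\Gamma$, the functions $\di(\gm_n^{-1}\af_g\gm_nx,\bt_gx)$ and $\di(\af_g\gm_nx,\gm_n\bt_gx)$ tend to zero in measure, uniformly on $T_\bt$.

(L2) $\gm_n$ restricts to a homeomorphism between two $1/n$-dense open sets.

(L3) There are continuous affine maps $\Delta_n$ from $T_\bt$ to the finitely supported probability measures such that $\Delta_n(\mu)\to\mu$ and $(\gm_n)_*\Delta_n(\mu)\to r(\mu)$ weak$^*$, uniformly on $T_\bt$.
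\end{Def}

\begin{Def}\label{Dstrong}
Such a sequence $(\gm_n)$ is a \emph{strong approximate conjugacy along $r$} if, in addition,

(S1) $\sup_{\mu\in T_\bt}\mu(\{x:\af_g\gm_nx\ne\gm_n\bt_gx\})\to0$ for each $g\in\Gamma$;

(S2) $\gm_n$ restricts to a homeomorphism between two dense open sets;

(S3) $r(\mu)(\gm_nE)-\mu(E)\to0$, uniformly over all $\mu\in T_\bt$ and all Borel sets $E$.
\end{Def}

\begin{Remark}\label{Rsym}
Condition (L3) can be arranged by prescribing $\gm_n$ on a finite set, whereas (S3) concerns the invariant measures themselves. Conditions (S1) and (S3) together imply their analogues for $\gm_n^{-1}$, and hence both forms of (L1). The second form of (L3) follows from the first, by using $\nu\mapsto(\gm_n)_*\Delta_n(r^{-1}\nu)$. So to obtain a strong approximate conjugacy it suffices to check (S1)--(S3) and (L3).
\end{Remark}

\begin{thm}\label{MT1}
Let $\af$ and $\bt$ be minimal actions of a countable amenable group $\Gamma$ on an infinite compact metric space $X$, and let $r:T_\bt\to T_\af$ be an affine homeomorphism. There is a strong approximate conjugacy along $r$ if and only if $r$ preserves stabilizers.

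In particular, for two free minimal actions of $\Gamma$, and so for any two minimal homeomorphisms of $X$, the following are equivalent:

{\rm(1)} $T_\af$ and $T_\bt$ are affinely homeomorphic;

{\rm(2)} $\af$ and $\bt$ are approximately conjugate uniformly in measure;

{\rm(3)} there is a strong approximate conjugacy between $\af$ and $\bt$.
\end{thm}

\begin{proof}
The second statement follows from the first. Suppose that $(\gm_n)$ is a strong approximate conjugacy along $r$, and let $F\subset\Gamma$ be finite. By (S1), the sets $\Fix_\bt F$ and $\gm_n^{-1}\Fix_\af F$ differ by a set whose $\mu$-measure tends to zero. By (S3), $\mu(\Fix_\bt F)=r(\mu)(\Fix_\af F)$.

Conversely, suppose that $r$ preserves stabilizers. Fix a finite set $F\subset\Gamma$ and $0<\ep<1$, and take $D_0$, $D$ and $\theta$ from \ref{Borel}. We modify $\theta$ on a set of small measure.

Let $f_1,\dots,f_q$ be a partition of unity such that the sets $W_i=\{f_i>0\}$ are non-empty and have diameter less than $\ep$. Since $X$ is perfect and $\af$ is minimal, we can choose distinct points $x_{ij}\in W_i$ and distinct points $y_{ij}\in W_j$ ($1\le i,j\le q$), with $y_{ij}$ in the $\af$-orbit of $x_{ij}$.

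We construct pairwise disjoint non-empty open sets $V_1,V_2,\dots$ and elements $g_k\in\Gamma$ such that the sets $V_k'=\af_{g_k}V_k$ are also pairwise disjoint. We require that the closures of $V_k$ and $V_k'$ have measure less than $2^{-k}\ep$ for every measure in $T_\af\cup T_\bt$. By \ref{P2}(4), this holds for all sufficiently small neighborhoods of a given point. The first $q^2$ sets are small neighborhoods of the $x_{ij}$, and their group elements take $x_{ij}$ to $y_{ij}$.

At a later stage $k$, the open sets $X\setminus\bigcup_{l<k}\overline{V_l}$ and $X\setminus\bigcup_{l<k}\overline{V_l'}$ have positive measure, so they are non-empty. By minimality, every non-empty open subset of either one contains a small open set with a translate in the other. Going through a countable base, alternately on the two sides, we arrange that $V=\bigcup_kV_k$ and $V'=\bigcup_kV_k'$ are both dense. The maps $\af_{g_k}$ combine to a homeomorphism $\chi:V\to V'$.

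Choose a nowhere dense Cantor set $C\subset V_1$ which contains no $x_{ij}$, and put $D_1=D\setminus(V\cup\theta^{-1}V')$. Define $\gm=\chi$ on $V\setminus C$ and $\gm=\theta$ on $D_1$. This is a Borel injection. The complements of its domain and its range contain $C$ and $\chi C$, so they are uncountable Borel sets. Hence $\gm$ extends to a Borel automorphism of $X$. It is a homeomorphism between the dense open sets $V\setminus C$ and $V'\setminus\chi C$.

For $\mu\in T_\bt$ we have $r(\mu)(\gm D_1)=\mu(D_1)>1-3\ep$. Therefore
$$|r(\mu)(\gm E)-\mu(E)|\le3\ep\quad\text{for all Borel }E.$$
For $g\in F$, the identity $\af_g\gm=\gm\bt_g$ holds on $D_0\cap D_1\cap\bt_g^{-1}D_1$. This set has $\mu$-measure greater than $1-7\ep$.

Finally, by the Riesz decomposition property there are $c_{ij}\ge0$ in $\Aff(T_\bt)$ with $\sum_jc_{ij}(\mu)=\mu(f_i)$ and $\sum_ic_{ij}(\mu)=r(\mu)(f_j)$. Put $\Delta(\mu)=\sum_{i,j}c_{ij}(\mu)\dt_{x_{ij}}$. Since $x_{ij}\in W_i$ and $\gm x_{ij}=y_{ij}\in W_j$, every $1$-Lipschitz function $f$ satisfies
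$$|\Delta(\mu)(f)-\mu(f)|\le\ep\quad\text{and}\quad|\Delta(\mu)(f\circ\gm)-r(\mu)(f)|\le\ep.$$
Now let $F$ increase to $\Gamma$ and let $\ep$ tend to zero, and apply \ref{Rsym}.
\end{proof}

\begin{thm}\label{MT2}
Let $\af$ and $\bt$ be free minimal actions of a countable amenable group $\Gamma$ on a closed connected topological manifold $M$ of dimension at least two. For every affine homeomorphism $r:T_\bt\to T_\af$ there are homeomorphisms $\gm_n$ of $M$, isotopic to the identity, such that

{\rm(a)} $(\gm_n)_*\mu=r(\mu)$ for all $n$ and all $\mu\in T_\bt$;

{\rm(b)} $\sup_{\mu\in T_\bt}\mu(\{x:\gm_n^{-1}\af_g\gm_nx\ne\bt_gx\})\to0$ for each $g\in\Gamma$;

{\rm(c)} $\gm_n$ maps the $\bt$-orbit of $x$ onto the $\af$-orbit of $\gm_nx$, for all $x$ outside a Borel set which is null for every $\mu\in T_\bt$.

\noindent Such a sequence is a strong approximate conjugacy along $r$.
\end{thm}

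\begin{proof}
By \ref{OU}, $r=h_*$ for some $h\in G_M$. Replacing $\bt$ by $h\bt h^{-1}$, we may assume that $T_\af=T_\bt=T$ and $r=\id$. Both actions have the small boundary property by \ref{SBP}. Let $\phi$ be the regular automorphism given by \ref{EN}.

Fix a finite set $F\subset\Gamma$ and $\ep>0$, and take $S_i$, $B_i$, $B_i'$ and $p_i$ from \ref{common}. Apply \ref{match} to $B_i$, $B_i'$ and the constant function $p_i$, with a small tolerance. We obtain regular tame sets $K_i\subset B_i$ with $\sum_i|S_i^F|\wh{K_i}>1-\ep$, and maps $\theta_i:K_i\to B_i'$. On $K=\bigcup_i\bigcup_{s\in S_i}\bt_sK_i$ define
$$\theta(\bt_sx)=\af_s\theta_i(x)\qquad(x\in K_i,\ s\in S_i).$$
The levels of each castle are disjoint. So $K$ is regular and tame, and $\theta$ is a $T$-preserving homeomorphism of $K$ onto a tame set. Since $\phi$ maps orbits onto orbits, $\theta(y)$ lies in the $\af$-orbit of $\phi(y)$ for a.e.\ $y\in K$. Let $\gm\in G_M$ be the extension of $\theta$ given by \ref{orbit}. It satisfies (a).

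For $g\in F$ we have $\gm\bt_g=\af_g\gm$ on $\bigcup_i\bigcup_{s\in S_i^F}\bt_sK_i$. This set has measure greater than $1-\ep$ for all $\mu\in T$. Letting $F$ increase to $\Gamma$ and $\ep$ tend to zero gives (b).

For (c), let $N$ be a null set off which $\phi(x)$ is defined and lies in the $\af$-orbit of $\gm(x)$. The maps $\bt_g$ and $\gm^{-1}\af_g\gm$ generate a countable group of $T$-preserving homeomorphisms, so we may assume that $N$ is invariant under this group. Two points $x,y\notin N$ are in the same $\bt$-orbit if and only if $\phi x$ and $\phi y$ are in the same $\af$-orbit. This holds if and only if $\gm x$ and $\gm y$ are in the same $\af$-orbit, and (c) follows.

Conditions (S1)--(S3) are now clear. For (L3), take a partition of unity $(f_i)$ such that the supports of the $f_i$ and their images under $\gm_n$ have diameter less than $1/n$. Choose $x_i$ in the support of $f_i$, and put $\Delta_n(\mu)=\sum_i\mu(f_i)\dt_{x_i}$.
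\end{proof}

\begin{Remark}
Theorem \ref{EN} is needed only for (c). To obtain the other conclusions without it, take $\phi=\id$ in the proof above and extend $\theta$ by \ref{Text}.
\end{Remark}

\section{Concluding remarks}

\noindent({\bf 1})\quad In Theorem \ref{MT1}, condition (S3) cannot be improved to $(\gm_n)_*=r$, even if only (L2) is kept. Let $\bt$ and $\af$ be the dyadic and triadic odometers on the Cantor set. A homeomorphism between non-empty open sets takes a small cylinder, of measure $2^{-k}$ with $k\ge1$, to a clopen set. The measure of that set lies in $\Z[1/3]$, so it differs from $2^{-k}$.

\medskip
\noindent({\bf 2})\quad Theorem \ref{MT2} fails in dimension one. Let $\af$ and $\bt$ be the rotations of $\R/\Z$ by irrational numbers $a$ and $b$, let $\lambda$ be Lebesgue measure, and suppose that homeomorphisms $\gm_n$ satisfy (L1). Every weak$^*$ limit of $(\gm_n)_*\lambda$ is $\af$-invariant. So $(\gm_n)_*\lambda\to\lambda$, and the convergence is uniform on arcs. Hence a subsequence of $(\gm_n)$ converges uniformly to an isometry, and (L1) forces $a=\pm b$ in $\R/\Z$.

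\medskip
\noindent({\bf 3})\quad Amenability cannot be omitted from Theorem \ref{MT1}. Let $\Gamma=SL_3(\Z)$ act by translation on the $2$-adic group $SL_3(\Z_2)$ and on the $3$-adic group $SL_3(\Z_3)$, and call these actions $\af$ and $\bt$. Both are free, minimal and uniquely ergodic actions on the Cantor set. Let $A\subset SL_3(\Z_2)$ be the kernel of reduction modulo $2$, and put $\Lambda=\Gamma\cap A$.

If (L1) held, the sets $\gm_n^{-1}A$ would be asymptotically invariant under $\bt|_\Lambda$, and their measures would tend to the Haar measure of $A$, which is $1/168$. This is impossible, because $\Lambda$ has property (T) and, being dense in $SL_3(\Z_3)$, acts ergodically.

\medskip
\noindent({\bf 4})\quad We have not determined whether freeness in Theorem \ref{MT2} can be replaced by the condition that $r$ preserves stabilizers. Theorem \ref{OU} needs neither freeness nor amenability.

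\medskip
\noindent({\bf 5})\quad For $\Gamma=\Z$, conclusions (a) and (b) of Theorem \ref{MT2} give approximate conjugacy in the sense (M1) of \cite{L2}, Definition 2.1. So any two uniquely ergodic minimal homeomorphisms of the $2$-torus are related in that sense. This extends one implication of Theorem 2.3 in the arXiv version of \cite{L2}, which concerns Furstenberg transformations. It contradicts the converse stated there, namely that the rotation number is an invariant of (M1) up to sign.

The discrepancy appears to come from Lemma 3.4(3) of that version. That lemma asserts that the first coordinate of an area preserving homeomorphism of the torus has the form $\xi^{\pm1}g(\zeta)$, and the flip $(\xi,\zeta)\mapsto(\zeta,\xi)$ is a counterexample. In the uniquely ergodic case, our conclusion can be checked independently from Rohlin's lemma and the Lusin theorem in \cite{AP}.

\medskip
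\noindent({\bf 6})\quad On a connected space, a homeomorphism which matches all the orbits of two minimal homeomorphisms is a flip conjugacy, by a theorem of Sierpi\'nski (see the introduction of \cite{L2}). On the other hand, the orbit equivalence in Dye's theorem can be made a homeomorphism between $G_\dt$ sets of full measure (\cite{dJS}). On a manifold one can have continuity everywhere, if the matching of orbits is given up on a universally null set. Indeed, reduce to $T_\af=T_\bt$ by \ref{OU}, and apply \ref{orbit} with $K_0=\emptyset$ to the map of \ref{EN}. The proof of \ref{MT2}(c) then gives the following, in which the two groups may differ.

\begin{Cor}
Let $\af$ and $\bt$ be free minimal actions of countable amenable groups on a closed connected manifold $M$ of dimension at least two. Every affine homeomorphism $T_\bt\to T_\af$ is induced by a homeomorphism of $M$ which is isotopic to the identity and which, outside a universally null set, maps $\bt$-orbits onto $\af$-orbits.
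\end{Cor}

\begin{thebibliography}{99}

\bibitem{Ak} E. Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{AP} S. Alpern and V. S. Prasad, \emph{Typical Dynamics of Volume Preserving Homeomorphisms}, Cambridge Tracts in Math. 139, 2000.

\bibitem{An} F. D. Ancel, \emph{An alternative proof and applications of a theorem of E. G. Effros}, Michigan Math. J. 34 (1987).

\bibitem{Bi} R. H. Bing, \emph{Tame Cantor sets in $E^3$}, Pacific J. Math. 11 (1961).

\bibitem{dJS} A. del Junco and A. \c{S}ahin, \emph{Dye's theorem in the almost continuous category}, Israel J. Math. 173 (2009).

\bibitem{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971).

\bibitem{El} G. Elek, \emph{Finite graphs and amenability}, J. Funct. Anal. 263 (2012).

\bibitem{EN1} G. A. Elliott and Z. Niu, \emph{Classification of uniform tracial Cartan pairs for amenable group actions}, preprint, arXiv:2611.40355.

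\bibitem{EN2} G. A. Elliott and Z. Niu, \emph{Uniform measure equivalence relations, hyperfiniteness, and Cartan pairs}, preprint, arXiv:2611.40364.

\bibitem{GHK} S. Geffen, S. Hua and J. Kranz, \emph{Dynamical comparison for local homeomorphisms}, preprint, arXiv:2608.13000.

\bibitem{GPS} T. Giordano, I. Putnam and C. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. 469 (1995).

\bibitem{Gi} A. Giraud, \emph{Hyperfinite measure-preserving actions of countable groups and their model theory}, arXiv:1910.07985.

\bibitem{Gl} E. Glasner, \emph{Affine evaluation maps, dimension groups, and fair measures}, preprint, arXiv:2608.18700.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{KS} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020).

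\bibitem{L1} H. Lin, \emph{Minimal homeomorphisms and approximate conjugacy in measure}, arXiv:math/0501262.

\bibitem{L2} H. Lin, \emph{Furstenberg transformations and approximate conjugacy}, arXiv:math/0505028.

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000).

\bibitem{OW} D. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions. I. The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980).

\bibitem{OU} J. C. Oxtoby and S. M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. 42 (1941).

\bibitem{V} V. S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. 109 (1963).

\end{thebibliography}

\end{document}
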